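# Invariant Gibbs Measures for Fifth-Order Zakharov–Kuznetsov Equations in 2d and 3d

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Zakharov–Kuznetsov equations with higher-order dispersion and polynomial nonlinearity on flat tori. They include the fifth-order equation on $\mathbb T^2$ and $\mathbb T^3$ and the Kawahara–Zakharov–Kuznetsov equation on $\mathbb T^2$. We construct a global flow on a set of full Gibbs measure, show that it preserves this measure, and prove that the Galerkin approximations converge to it.

We also show that the flow is unique among random solutions whose one-time laws have suitably integrable densities. The equations are quasilinear, and the proof uses no expansion of the solution. It rests on a modified energy for the difference of two solutions and on a random matrix estimate for a time-averaged rough potential.

**A.M.S. subject classification:** 35Q53, 35R60, 37L40

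# 1 Introduction

This paper concerns the statistical equilibrium of *Zakharov–Kuznetsov (ZK) type equations*

$$\partial_tu=\partial_x\big(Lu+f(u)\big),\qquad (t,x,y)\in\mathbb R\times\mathbb T^d,\quad d\ge2. \tag{1.1}$$

Here $u$ is real, $x$ is the first space variable, $f=P'$ is a real polynomial, and $L$ is a Fourier multiplier with positive symbol $\lambda$. The choice $L=1-\Delta$ gives, in a moving frame, the model of [ZK74] for waves in a magnetized plasma. Keeping the next dispersive term, as Kawahara [Kaw72] did in one dimension, leads to

$$L=1-\Delta+\Delta^2\quad\text{(fifth-order ZK)},\qquad L=1-\Delta+\partial_x^4\quad\text{(Kawahara–ZK)}.$$

Equation (1.1) conserves $\|u\|_{L^2}$ and the Hamiltonian $\mathcal H(u)=\frac12\langle Lu,u\rangle+\int P(u)$. One therefore expects it to preserve the *Gibbs measure*

$$\mathrm d\rho=Z^{-1}\,\mathbf 1_{\{\|u\|_{L^2}\le r\}}\,e^{-\int P(u)}\,\mathrm d\mu, \tag{1.2}$$

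where $\mu$ is the centred Gaussian measure with covariance $L^{-1}$. The problem is to construct a flow on the rough functions that carry $\rho$.

In one dimension this problem is well understood. After [LRS88], Bourgain [Bou94] solved it for KdV and modified KdV, and Richards [Ric16] for the quartic equation. For higher powers, solutions without uniqueness were obtained in [ORT16], and the flow was constructed by Chapouto and Kishimoto [CK21]. The Benjamin–Ono equation was treated by Deng [Den15]. In higher dimensions there is a rich theory for Schrödinger and wave equations, see [Bou96], [DNY24], [BDNY24], [WYZZ26]. It describes the solution by random expansions, which can also accommodate some derivative nonlinearities locally in time [Bri21].

Much less is known for periodic equations of ZK type. The classical equation on $\mathbb T^2$ is locally well-posed in $H^s$ for $s>5/3$ by [LPRT18] and for $s>1$ by [KS20]. Other dispersion relations are considered in [Sch19] and [AR21]. These results require more than one derivative in $L^2$, which the Gibbs samples of the fifth-order models do not have. Compactness arguments as in [BTT18], [ORT16] produce stationary weak solutions, but do not show that a solution is determined by its initial value. We know of no earlier construction of a Gibbs flow for an equation of ZK type with $d\ge2$. There are three main obstacles.

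- **Picard iteration loses derivatives.** Take the fifth-order equation on $(\mathbb R/2\pi\mathbb Z)^2$ with $f(u)=u^2$. The interaction $(k,-1)+(0,2)=(k,1)$ is exactly resonant. It contributes a term of modulus $2|tk\,\hat u_0(0,2)\hat u_0(k,-1)|$ to the second iterate. That iterate has infinite mean-square $H^{1/2}$ norm, although the data lie in $H^{1-}$.
- **There are many resonances.** For KdV the three-wave resonance function factorizes and is large unless a frequency vanishes. For (1.1) it vanishes on hypersurfaces.
- **The joint law of two solutions is unknown.** Invariance describes each solution at each fixed time. It says nothing about products of one solution with another.

Our two aims are the following:

I. to prove a deterministic stability estimate for (1.1) whose hypotheses involve one solution at one time;

II. to verify these hypotheses for Gibbs samples, and to deduce existence, uniqueness and invariance of the flow.

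## 1.1 Description of the main results

Frequencies are written $n=(k,n')\in\mathbb R\times\mathbb R^{d-1}$. We treat the symbols

- **(A)** $\lambda(n)=|n|^\alpha+b|n|^2+c$ with $\alpha\ge d+1$, on any flat torus of dimension $d\ge 2$;
- **(B)** $\lambda(n)=|k|^\alpha+bk^2+|n'|^2+c$ with $\alpha\ge4$, on any rectangular two-dimensional torus.

In both cases $b,c\in\mathbb R$ are such that $\lambda>0$ on the dual lattice. For the measure (1.2) we allow any of the following:

$$P\text{ bounded below},\ 0<r\le\infty;\qquad \deg P=3,\ 0<r<\infty;\qquad \deg P=4,\ r>0\text{ small}. \tag{1.3}$$

These cover the quadratic nonlinearity and all defocusing odd powers. The full statements are Theorems 4.2 and 5.1.

**Theorem. (Global Flow and Invariance)** *Assume (A) or (B), and (1.3). There are a set $\mathcal G\subset C(\mathbb T^d)$ with $\rho(\mathcal G)=1$ and a group $(\Phi_t)_{t\in\mathbb R}$ of bijections of $\mathcal G$ such that:*

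a) *for $u_0\in\mathcal G$, the function $\Phi_tu_0$ is continuous on $\mathbb R\times\mathbb T^d$ and solves (1.1);*

b) *every $\Phi_t$ preserves $\rho$;*

c) *the Galerkin approximations (5.1) converge to $\Phi_tu_0$ in $\rho$-probability, uniformly on $[-T,T]\times\mathbb T^d$ for every $T$.*

**Theorem. (Uniqueness)** *Let $v$ be a random continuous solution of (1.1) on any probability space. Suppose that the law of $v(t)$ has a density with respect to $\mu$ which is bounded in $L^p(\mu)$ for some $p>1$, locally uniformly in $t$. Then almost surely $v(0)\in\mathcal G$ and $v(t)=\Phi_tv(0)$ for all $t$.*

**Remark 1.1.** The main examples are the following.

| Equation | Domain | Gibbs samples lie in $H^s$ exactly for |
| --- | --- | --- |
| fifth-order ZK | $\mathbb T^2$ | $s<1$ |
| fifth-order ZK | $\mathbb T^3$ | $s<1/2$ |
| Kawahara–ZK | $\mathbb T^2$ | $s<1/4$ |

The third-order ZK equation, whose Gibbs samples are distributions, is not covered. We do not claim that the lower bounds on $\alpha$ are optimal.

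The difference $w$ of two solutions $u,v$ satisfies a linear equation whose rough potential is close to $\frac12(f'(u)+f'(v))$. We measure $w$ in the symplectic norm $H_x^{-1/2}$. In this norm, the interactions in which the potential has lower $x$-frequency than $w$ cancel, and the others cost one derivative of the potential.

Gibbs samples supply half of this derivative. The other half is gained by averaging the potential along the linear flow, and a small correction of the norm replaces the potential by its average. For the last two rows of the table this leaves a logarithmic loss, which Yudovich's argument [Yud63] absorbs.

Several ingredients come from earlier work. The correction is a normal form [Sha85] in the modified energy version of [HITW15]. Such an energy estimate in $H^{-1/2}$ was proved for the linearized Benjamin–Ono equation in [IT19]. Near-identity transformations adapted to a rough random potential were combined with modified energies in [DJZ25]. Random operator bounds are central in [Bou96] and [DNY22], and matrix concentration was applied to time-averaged random potentials in [BDH25]. Uniqueness in a class defined by bounds on one-time laws appears in [AF09] and, for the Hartree equation, in [NZZ26].

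## 1.2 Notations

The torus $\mathbb T^d$ carries the normalized Lebesgue measure. We write $\mathcal Z$ for its dual lattice, $e_n(z)=e^{in\cdot z}$ for $n\in\mathcal Z$, and $\|\cdot\|_p$ for the $L^p$ norm. The operator norm on $L^2$ is $\|\cdot\|$. We set $\langle k\rangle=\max(1,|k|)$ and

$$\omega(n)=k\lambda(n),\qquad U(s)e_n=e^{is\omega(n)}e_n,\qquad He_n=-i\operatorname{sgn}(k)e_n .$$

Thus $U$ is the linear flow and $H$ is the Hilbert transform in $x$. The symplectic norm is

$$\|w\|_*^2=\sum_{k=0}|\hat w(n)|^2+\sum_{k\ne0}|k|^{-1}|\hat w(n)|^2\in[0,\infty].$$

It dominates $\|\langle D_x\rangle^{-1/2}w\|_2^2$.

For a parameter $\beta\ge1$, put $[n]=\max(|k|,|n'|^{1/\beta})$ and $Q=1+\beta(d-1)$. Then $[\cdot]$ is subadditive, and $\#\{n\in\mathcal Z:[n]\le M\}\lesssim M^Q$ for $M\geq1$.

The letters $K,M,N$ denote elements of $\{1,2,4,\dots\}$, and $\ell_M=1+\log M$. Let $\Pi_M$ be the sharp Fourier projection onto $\{[n]\le M\}$, with $\Pi_{1/2}=0$. We write

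$$u_{\le M}=\Pi_Mu,\qquad u_{<M}=\Pi_{M/2}u,\qquad u_M=u_{\le M}-u_{<M},\qquad u_{>M}=u-u_{\le M}.$$

The set of frequencies retained in $u_M$ is $\Sigma_M$. Finally, $q=\max(\deg P,2)$, and we use the multipliers

$$S_M=\mathbf 1_{\{|D_x|\le qM\}},\qquad J_M=\big(1+M/\langle D_x\rangle\big)^{1/4}.$$

## 1.3 Other conventions

The constants $C,c>0$ and those implicit in $\lesssim$ may change from line to line. They depend only on the torus, $\lambda$, $P$ and $r$, unless stated otherwise. Solutions are understood in the sense of distributions, and measures are completed.

# 2 Dispersion Relations and Gibbs Measures

## 2.1 The assumption on the symbol

We use only the following two properties of $\lambda$, and assume them from now on. Write

$$\Omega_n(m)=\omega(m+n)-\omega(m).$$

**Assumption 2.1.** *The symbol $\lambda$ is even, and there are $\beta\ge1$ and $\alpha\ge Q+1$ such that:*

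i. $\lambda(n)\asymp(1+[n])^\alpha$ *on* $\mathcal Z$;

ii. *for all $M$, all $n=(k,n')\in\mathcal Z\setminus\{0\}$ and all $\tau\in\mathbb R$,*

$$\#\{m\in\Sigma_M:|\Omega_n(m)-\tau|\le M^{7/4}\}\lesssim M^{\alpha-2}\big(1+M/\langle k\rangle\big)^{1/2}. \tag{2.1}$$

**Proposition 2.2.** *Assumption 2.1 holds in case (A) with $\beta=1$, and in case (B) with $\beta=\alpha/2$.*

The proof is given in Appendix B.

## 2.2 Bounds for the Gaussian field

The measure $\mu$ is the law of $\sum_n\lambda(n)^{-1/2}g_ne_n$. Here $g_0$ is a standard real Gaussian, and the other $g_n$ are standard complex Gaussians. They are independent apart from the relation $g_{-n}=\overline{g_n}$. The measure $\mu$ is invariant under translations and under $U(s)$, and the blocks $u_M$ are independent.

For real $u\in L^2$ define

$$\Lambda_1(u)=\sup_M\Big(M^{1/2}\|u_M\|_2+(M/\ell_M)^{1/2}\sup_{0\le s\le1}\|U(s)u_M\|_\infty\Big).$$

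If $\Lambda_1(u)<\infty$, then $\sum_MU(s)u_M$ converges uniformly on $[0,1]\times\mathbb T^d$. In particular $u$ is continuous.

**Lemma 2.3.** *We have $\mu(\Lambda_1>R)\lesssim e^{-cR^2}$.*

**Proof.** If $\phi=\Pi_M\phi$, then the space-time gradient of $U(s)\phi$ is $O(M^C\|\phi\|_2)$. Hence there is a grid $\mathsf G_M\subset[0,1]\times\mathbb T^d$ with $O(M^C)$ points such that

$$\sup_{0\le s\le1}\|U(s)\phi\|_\infty\le\max_{(s,z)\in\mathsf G_M}|U(s)\phi(z)|+\|\phi\|_2. \tag{2.2}$$

Each $U(s)u_M(z)$ is a centred Gaussian with variance $\sum_{\Sigma_M}\lambda^{-1}\lesssim M^{Q-\alpha}\le M^{-1}$. The variable $\|u_M\|_2$ has mean $O(M^{-1/2})$, and it is an $O(M^{-\alpha/2})$-Lipschitz function of the underlying Gaussians.

By Gaussian concentration and (2.2), for large $R$ the $M$-th term in $\Lambda_1$ exceeds $R$ with probability $O(M^Ce^{-cR^2\ell_M})$. Summing over $M$ gives the claim. □

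Polynomials of the field are handled by the telescoping decomposition familiar from paralinearization [Bon81].

**Lemma 2.4.** *Let $\Gamma\ge1$. Suppose that for all $K$*

$$K^{1/2}\|u_K\|_2+(K/\ell_K)^{1/2}\|u_K\|_\infty\le\Gamma,$$

*and that the same holds for $v$. Let $F$ be a fixed polynomial of degree at most $q$ in two variables. Then $F(u,v)=\sum_KF^{[K]}$, where $F^{[K]}$ has spectrum in $\{[n]\le qK\}$, and*

$$\|F^{[K]}\|_\infty\lesssim\Gamma^C(\ell_K/K)^{1/2},\qquad \|F^{[K]}\|_2+\|(F(u,v))_K\|_2\lesssim\Gamma^CK^{-1/2}.$$

**Proof.** Put $F^{[1]}=F(u_1,v_1)$ and, for $K\ge2$,

$$F^{[K]}=F(u_{\le K},v_{\le K})-F(u_{<K},v_{<K}).$$

All partial sums of $u$ and $v$ are $O(\Gamma)$ in $L^\infty$. Therefore $|F^{[K]}|\lesssim\Gamma^q(|u_K|+|v_K|)$ for $K\ge2$, which gives the bounds on $F^{[K]}$. Only the $F^{[K']}$ with $K'\ge K/(2q)$ contribute to $(F(u,v))_K$, and this gives the last bound. □

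With $\Gamma=1+\Lambda_1(u)$, the lemma applies both to $u$ and to $U(s)u_{<M}$ for $0\le s\le1$.

When $\Lambda_1(u)<\infty$ we also define

$$\Lambda_2(u)=\sup_M M^{-2/3}\sup_{0\le s\le1}\|U(s)\partial_x(f(u))_M\|_\infty .$$

**Lemma 2.5.** *We have $\Lambda_2\in L^p(\mu)$ for every $p<\infty$.*

**Proof.** Let $\phi=\partial_x(f(u))_M$. By Lemmas 2.3 and 2.4, the $L^p(\mu)$ norm of $\|\phi\|_2$ is $O_p(M^{1/2})$. Translation invariance and the unitarity of $U(s)$ give

$$\mathbb E|U(s)\phi(z)|^2=\mathbb E\|\phi\|_2^2\lesssim M .$$

The variable $U(s)\phi(z)$ is an $L^2(\mu)$ limit of polynomials of degree at most $q$ in the Gaussians. By (A.1), its $L^p(\mu)$ norm is $O_p(M^{1/2})$. By (2.2), the $M$-th term in $\Lambda_2$ then has $L^p(\mu)$ norm $O_p(M^{-1/6+C/p})$. This is summable when $p$ is large. □

## 2.3 The Gibbs measure

Let $\rho_N$ be the probability measure defined by (1.2) with $P(u_{\le N})$ in place of $P(u)$.

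**Lemma 2.6.** *Under (1.3), the measures $\rho$ and $\rho_N$ are well defined, and $\mathrm d\rho_N/\mathrm d\mu\to\mathrm d\rho/\mathrm d\mu$ in $L^2(\mu)$.*

**Proof.** Almost surely $u_{\le N}\to u$ uniformly, and $\|u_{\le N}\|_\infty\lesssim\Lambda_1(u)$. So the unnormalized densities converge almost surely.

If $P$ is bounded below, these densities are uniformly bounded. If $\deg P=j\in\{3,4\}$, they are at most $C\exp(Cr^2\Lambda_1^{j-2})$, with $C$ independent of $r$. By Lemma 2.3 this majorant lies in $L^2(\mu)$, provided $r$ is small when $j=4$. Dominated convergence applies. Finally $Z>0$, because a centred Gaussian measure on $L^2$ charges every ball around the origin. □

# 3 Averaging of the Rough Potential

The leading part of $f'(u_{\le M})-f'(u_{<M})$ is $f''(u_{<M})u_M$. The bound (2.1) is not available at $n=0$, so we subtract an operator of rank at most two from this multiplication operator. For bounded $g,h$ let

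$$X(g,h)a=gha-h\int ga-g\int ha,\qquad X_M(u)=X\big(f''(u_{<M}),u_M\big).$$

Then $\|X(g,h)\|\le3\|g\|_\infty\|h\|_\infty$, and $X(g,h)$ is self-adjoint when $g,h$ are real. Put $T_M=M^{-7/4}$ and

$$Y_M(u,s)=U(-s)\,X_M(U(s)u)\,U(s).$$

The *averaged potential* and the *corrector* are the strong integrals

$$\mathcal R_M(u)=\frac1{T_M}\int_0^{T_M}Y_M(u,s)\,\mathrm ds,\qquad \mathcal B_M(u)=\int_0^{T_M}\Big(1-\frac s{T_M}\Big)Y_M(u,s)\,\mathrm ds. \tag{3.1}$$

The trivial bound is

$$\|X_M(u)\|+\|\mathcal R_M(u)\|\lesssim(1+\Lambda_1(u))^C(\ell_M/M)^{1/2}. \tag{3.2}$$

The next proposition improves the power $M^{-1/2}$ to $M^{-1}$ for $\mathcal R_M$. Define

$$\Lambda_3(u)=\sup_{N}\,\sup_{M\le N}\ M\,\ell_N^{-1/2}\,\big\|\Pi_NJ_M^{-1}\mathcal R_M(u)J_M^{-1}\Pi_N\big\| .$$

**Proposition 3.1.** *We have $\Lambda_3\in L^p(\mu)$ for every $p<\infty$.*

**Proof.** Fix $M$ and condition on $u_{<M}$. Put

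$$T=T_M,\qquad g(s)=f''(U(s)u_{<M}),\qquad \Gamma=1+\Lambda_1(u_{<M}).$$

Lemmas 2.4 and A.3 give

$$\|g(s)\|_\infty+\|J_M\,g(s)\,J_M^{-1}\|\lesssim\Gamma^C,\qquad 0\le s\le1. \tag{3.3}$$

We have $\mathcal R_M(u)=\mathcal R[u_M]$, where $\mathcal R$ is the complex-linear map

$$\mathcal R[h]=\frac1T\int_0^TU(-s)\,X\big(g(s),U(s)h\big)\,U(s)\,\mathrm ds .$$

We claim that for all $a\in L^2$,

$$\sum_{m\in\Sigma_M}\lambda(m)^{-1}\|\mathcal R[e_m]a\|_2^2\lesssim\Gamma^CM^{-2}\|J_Ma\|_2^2. \tag{3.4}$$

Let $b(s)=g(s)U(s)a$. By the definition of $X$, we have $\mathcal R[e_m]a=\mathrm{(I)}_m-\mathrm{(II)}_m$, where

$$\mathrm{(I)}_m=\sum_{n\ne0}\Big(\frac1T\int_0^T\hat b(s,n)\,e^{-is\Omega_n(m)}\,\mathrm ds\Big)e_{m+n},\qquad \mathrm{(II)}_m=\frac{\hat a(-m)}T\int_0^TU(-s)g(s)\,\mathrm ds .$$

For the first term we use Parseval's identity. For each fixed $n\ne0$, we then sum over $m$ using Lemma A.2 and (2.1). Together with (3.3), this gives

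$$\sum_{m\in\Sigma_M}\|\mathrm{(I)}_m\|_2^2\lesssim\frac{M^{\alpha-2}}T\int_0^T\|J_Mb(s)\|_2^2\,\mathrm ds\lesssim\Gamma^CM^{\alpha-2}\|J_Ma\|_2^2 .$$

For the second term, $\sum_m\|\mathrm{(II)}_m\|_2^2\lesssim\Gamma^C\|a\|_2^2$. Since $\lambda\asymp M^\alpha$ on $\Sigma_M$ and $\alpha\geq2$, the claim (3.4) follows.

Now write $u_M=\sum_j\gamma_j\phi_j$. Here the $\gamma_j$ are independent standard real Gaussians, independent of $u_{<M}$. The $\phi_j$ are the normalized real Fourier modes of $\Sigma_M$, multiplied by $\lambda^{-1/2}$. The operators

$$Z_j=\Pi_NJ_M^{-1}\mathcal R[\phi_j]J_M^{-1}\Pi_N$$

are self-adjoint and act on a space of dimension $O(N^Q)$.

Passing from $e_{\pm m}$ to the cosine and sine is a unitary change of basis. So the left side of (3.4) equals $\sum_j\|\mathcal R[\phi_j]a\|_2^2$. As $\|J_M^{-1}\|\le1$, we obtain $\|\sum_jZ_j^2\|\lesssim\Gamma^CM^{-2}$.

Since $\Gamma\le1+\Lambda_1(u)$, Lemma A.1 yields

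$$\mu\Big(M\ell_N^{-1/2}\big\|\Pi_NJ_M^{-1}\mathcal R_M(u)J_M^{-1}\Pi_N\big\|>CR\,(1+\Lambda_1(u))^C\Big)\lesssim N^Qe^{-R^2\ell_N/2}.$$

For large $R$, the sum of the right side over all pairs $M\le N$ is $O(e^{-R^2/2})$. Hence $\Lambda_3/(1+\Lambda_1)^C$ has Gaussian tails, and Lemma 2.3 concludes the proof. □

We set $\Lambda=1+\Lambda_1+\Lambda_2+\Lambda_3$, with $\Lambda=\infty$ wherever $\Lambda_1=\infty$. This is a Borel function. Combining the results so far gives the following.

**Corollary 3.2.** *For every $p<\infty$ we have $\Lambda\in L^p(\mu)$. Under (1.3), also $\int\Lambda^p\,\mathrm d\rho+\sup_N\int\Lambda^p\,\mathrm d\rho_N<\infty$.*

# 4 Stability of Admissible Solutions

## 4.1 Precise formulation

This section is deterministic. In order to treat approximate solutions, we allow an error term:

$$\partial_tu=\partial_x\big(Lu+f(u)+E\big). \tag{4.1}$$

Finitely many powers $\Lambda^C$ occur below, and their exponents depend only on the fixed data. We fix a number $p_0$ larger than twice each of these exponents and larger than $12(2\alpha+Q+3)$.

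**Definition 4.1.** *Let $I$ be a compact interval of positive length. A real function $u\in C(I\times\mathbb T^d)$ is an admissible solution with error $E\in L^2(I\times\mathbb T^d)$ if it solves (4.1) and $\Lambda(u(\cdot))\in L^{p_0}(I)$.*

**Theorem 4.2. (Stability)** *Let $0\in I$ and $R\geq1$. There are $C_*,\theta>0$, depending on $R$ and $I$, with the following property. Let $u,v$ be admissible solutions with errors $E^u,E^v$, and assume that*

$$\|\Lambda(u)\|_{L^{p_0}(I)}\le R,\qquad \|\Lambda(v)\|_{L^{p_0}(I)}\le R,$$

$$\varepsilon:=\|u(0)-v(0)\|_*+\|E^u\|_{L^2(I\times\mathbb T^d)}+\|E^v\|_{L^2(I\times\mathbb T^d)}\le1 .$$

*Then*

$$\sup_{t\in I}\big(\|u(t)-v(t)\|_*+\|u(t)-v(t)\|_\infty\big)\le C_*\varepsilon^\theta .$$

For the rest of the section, $u$ and $v$ are as in the theorem. Implicit multiplicative constants may now depend on $R$ and $I$, but exponents do not. We write

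$$w=u-v,\qquad \Lambda=\Lambda(u(t))+\Lambda(v(t)),\qquad \eta=\|E^u(t)\|_2+\|E^v(t)\|_2 .$$

Then

$$\partial_tw=\partial_x(Lw+G),\qquad G=f(u)-f(v)+E^u-E^v .$$

We first obtain a bound that holds at every time.

**Lemma 4.3.** *For all $t\in I$, $s\in[0,1]$ and $M$, we have*

$$\|U(s)u_M(t)\|_\infty\lesssim M^{-1/4},\qquad \|\mathcal B_M(u(t))\|\lesssim M^{-2}.$$

*The same bounds hold for $v$.*

**Proof.** Let $C_1=\alpha+1+Q/2$. By (4.1) and the Cauchy–Schwarz inequality in frequency,

$$\|\partial_tU(s)u_M\|_\infty\lesssim M^{C_1}(\Lambda^C+\eta).$$

The factor $\Lambda^C+\eta$ is bounded in $L^2(I)$. Hence

$$\|U(s)(u_M(t)-u_M(t'))\|_\infty\lesssim M^{C_1}|t-t'|^{1/2}.$$

Take a subinterval of $I$ of length $|I|M^{-2C_1-1}$ that contains $t$. It contains a time $t'$ with

$$\Lambda(u(t'))\lesssim M^{(2C_1+1)/p_0}\le M^{1/12}.$$

Since $(\ell_M/M)^{1/2}\lesssim M^{-1/3}$, we get $\|U(s)u_M(t)\|_\infty\lesssim M^{1/12-1/3}+M^{-1/2}$. This is the first bound. It implies $\|Y_M(u(t),s)\|\lesssim M^{-1/4}$, and the second bound follows from (3.1). □

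## 4.2 The derivative of the symplectic norm

Let $N$ be a dyadic parameter. We call a function of $t$ *acceptable* if, for almost every $t$ and uniformly in $N$, its modulus is

$$\lesssim\Lambda^C\big(\ell_N\|w\|_*^2+N^{-1/4}+N^C\eta\big).$$

We shall repeatedly use the bounds $\|w\|_\infty\lesssim\Lambda$ and $\|w_{>N}\|_\infty\lesssim\Lambda N^{-1/3}$.

Put $c_M=M^{-1/2}\|J_MS_Mw\|_2$. For each $k$ we have

$$\sum_{M\ge|k|/q}M^{-1}\big(1+M/\langle k\rangle\big)^{1/2}\lesssim\langle k\rangle^{-1}.$$

Therefore

$$\sum_Mc_M^2\lesssim\|w\|_*^2,\qquad c_M\lesssim\|w\|_2\lesssim\Lambda,\qquad \|S_Mw\|_2\le M^{1/2}c_M. \tag{4.2}$$

For a bounded operator $Z$ we write

$$\mathsf q_M(Z)=\langle ZS_Mw,HS_Mw\rangle,\qquad\text{so that}\qquad|\mathsf q_M(Z)|\le M\|Z\|\,c_M^2. \tag{4.3}$$

The following cancellation is the reason for using the symplectic norm.

**Lemma 4.4.** *If $V$ is a real trigonometric polynomial with spectrum in $\{|k|\le qM\}$, then $\langle Vw,Hw\rangle=\mathsf q_M(V)$.*

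**Proof.** Symmetrizing in the two frequencies of $w$ gives

$$\langle Vw,Hw\rangle=-\frac i2\sum_{n,\tilde n}\big(\operatorname{sgn}k+\operatorname{sgn}\tilde k\big)\,\hat V(-n-\tilde n)\,\hat w(n)\,\hat w(\tilde n).$$

In a nonzero term we have $k\tilde k\ge0$. Hence $|k|+|\tilde k|=|k+\tilde k|\le qM$. □

Next we prove a version of the refined Sobolev inequality of [GMO97]. It will allow us to separate $u$ from $v$.

**Lemma 4.5.** *The quantity $\|w\|_4^4$ is acceptable.*

**Proof.** Let $\varphi=(\sum_{M\le N}M^{-1}|w_M|^2)^{1/2}$. Since $\langle k\rangle\le M$ on $\Sigma_M$, we have $\|\varphi\|_2\le\|w\|_*$. For $M\le N$ we have the pointwise bound

$$|w_M|\le\min\big(M^{1/2}\varphi,\ \Lambda\ell_N^{1/2}M^{-1/2}\big).$$

Summing over dyadic $M$ gives $|w_{\le N}|^2\lesssim\Lambda\ell_N^{1/2}\varphi$. Thus $\|w_{\le N}\|_4^4\lesssim\Lambda^2\ell_N\|w\|_*^2$. Finally, $\|w_{>N}\|_4^4\lesssim\Lambda^4N^{-4/3}$. □

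**Proposition 4.6.** *The function $\|w\|_*^2$ is absolutely continuous on $I$. Up to an acceptable term,*

$$\frac{\mathrm d}{\mathrm dt}\|w\|_*^2=\sum_{M\le N}\mathsf q_M\big(X_M(u)+X_M(v)\big). \tag{4.4}$$

**Proof.** The modes of $w$ with $k=0$ are constant in time. For $k\ne0$,

$$\frac{\mathrm d}{\mathrm dt}\frac{|\hat w(n)|^2}{|k|}=2\operatorname{Re}\Big(\hat G(n)\,\overline{\widehat{Hw}(n)}\Big).$$

The right sides are absolutely summable in $L^1(I)$. Hence $\|w\|_*^2$ is absolutely continuous, with derivative $2\langle G,Hw\rangle$. The errors $E^u,E^v$ contribute $O(\Lambda\eta)$.

By the trapezoidal rule,

$$\big|2(f(u)-f(v))-(f'(u)+f'(v))w\big|\lesssim\Lambda^C|w|^3 .$$

The operator $H$ is bounded on $L^4$ by Lemma A.4. So this remainder contributes $O(\Lambda^C\|w\|_4^4)$, which is acceptable by Lemma 4.5. We are left with $\langle f'(u)w,Hw\rangle+\langle f'(v)w,Hw\rangle$, and it suffices to treat the first term.

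Write

$$f'(u)=f'(0)+\sum_MV^M,\qquad V^M=f'(u_{\le M})-f'(u_{<M}).$$

The constant does not contribute, because $\langle w,Hw\rangle=0$. By Lemma 2.4, the terms with $M>N$ contribute $O(\Lambda^CN^{-1/3})$. By Lemma 4.4, the remaining terms give $\sum_{M\le N}\mathsf q_M(V^M)$.

Let $g^M=f''(u_{<M})$. Taylor's formula gives

$$\|V^M-g^Mu_M\|_\infty\lesssim\Lambda^C\|u_M\|_\infty^2\lesssim\Lambda^C\ell_M/M .$$

By (4.2) and (4.3), replacing $V^M$ by $g^Mu_M$ costs $O(\Lambda^C\ell_N\|w\|_*^2)$ in total.

It remains to bound the rank-two part,

$$\mathsf q_M\big(g^Mu_M-X_M(u)\big)=\langle g^M,S_Mw\rangle\langle u_M,HS_Mw\rangle+\langle u_M,S_Mw\rangle\langle g^M,HS_Mw\rangle .$$

By Lemma 2.4,

$$\|\langle D_x\rangle^{1/2}g^M\|_2^2\le\sum_{K\le2qM}K\|(g^M)_K\|_2^2\lesssim\Lambda^C\ell_M .$$

So the pairings with $g^M$ are $O(\Lambda^C\ell_N^{1/2}\|w\|_*)$. The pairings with $u_M$ are at most $\Lambda c_M$ in modulus. Since $\sum_{M\le N}c_M\lesssim\ell_N^{1/2}\|w\|_*$, the sum over $M\le N$ is acceptable. □

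## 4.3 The modified energy

For a dyadic number $M_0$ define

$$\mathcal E_N=\|w\|_*^2+\sum_{M_0<M\le N}\mathsf q_M\big(\mathcal B_M(u)+\mathcal B_M(v)\big).$$

By Lemma 4.3, (4.2) and (4.3), the sum is $O(M_0^{-1}\|w\|_*^2)$. We fix $M_0=M_0(R,I)$ so large that

$$\tfrac12\|w\|_*^2\le\mathcal E_N\le\tfrac32\|w\|_*^2\qquad\text{for all }t\in I\text{ and all }N. \tag{4.5}$$

**Lemma 4.7.** *The function $\mathsf q_M(\mathcal B_M(u))$ is absolutely continuous, and*

$$\begin{aligned}\frac{\mathrm d}{\mathrm dt}\mathsf q_M(\mathcal B_M(u))={}&-\mathsf q_M(X_M(u))+\mathsf q_M(\mathcal R_M(u))+\mathsf q_M(\mathcal N_M)\\&+\langle\mathcal B_M(u)\partial_xS_MG,HS_Mw\rangle+\langle\mathcal B_M(u)S_Mw,H\partial_xS_MG\rangle .\end{aligned} \tag{4.6}$$

*Here $\mathcal N_M=D\mathcal B_M(u)[h]$ is the derivative of $\mathcal B_M$ in the direction $h=\partial_x\Pi_M(f(u)+E^u)$.*

**Proof.** Put $\tilde u(t)=U(-t)u_{\le M}(t)$ and $\tilde w(t)=U(-t)S_Mw(t)$. Both are absolutely continuous in $L^2$. Their derivatives are $U(-t)h$ and $U(-t)\partial_xS_MG$, respectively. We have $\mathsf q_M(\mathcal B_M(u))=\langle\tilde{\mathcal B}\tilde w,H\tilde w\rangle$, where

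$$\tilde{\mathcal B}(t)=U(-t)\mathcal B_M(u(t))U(t)=\int_t^{t+T_M}\Big(1-\frac{s-t}{T_M}\Big)Y_M(\tilde u(t),s)\,\mathrm ds .$$

Each matrix element of $Y_M(\phi,s)$ is a polynomial in the finitely many modes of $\phi_{\le M}$, with coefficients continuous in $s$. We may therefore differentiate $\tilde{\mathcal B}$ weakly. The lower endpoint, the weight and the argument $\tilde u(t)$ give, in this order, the three terms of

$$\tilde{\mathcal B}'(t)=U(-t)\big(-X_M(u)+\mathcal R_M(u)+\mathcal N_M\big)U(t).$$

The norm of this operator is integrable on $I$. The product rule now gives (4.6). □

**Proposition 4.8.** *The derivative $\frac{\mathrm d}{\mathrm dt}\mathcal E_N$ is acceptable.*

**Proof.** The terms with $M\le M_0$ in (4.4) are acceptable, by (3.2) and (4.3). Those with $M>M_0$ cancel against the first term of (4.6) and its analogue for $v$. It remains to sum the other terms of (4.6) over $M_0<M\le N$. The terms for $v$ are handled identically.

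*The averaged potential.* Split $w=w_{\le N}+w_{>N}$ in both arguments of $\mathsf q_M$. We use $\Lambda_3$ when both factors have low frequency, and (3.2) otherwise. This gives

$$|\mathsf q_M(\mathcal R_M(u))|\lesssim\Lambda\,\ell_N^{1/2}c_M^2+\Lambda^CM^{-1/3}N^{-1/3}.$$

The sum over $M$ is acceptable by (4.2).

*The nonlinear motion of the potential.* We have

$$DX_M(u)[h]=X\big(f'''(u_{<M})h_{<M},\,u_M\big)+X\big(f''(u_{<M}),\,h_M\big).$$

In $\mathcal N_M$ this expression is evaluated at $U(s)u$ and $U(s)h$. The definition of $\Lambda_2$ gives

$$\|U(s)h_K\|_\infty\lesssim\Lambda K^{2/3}+K^{1+Q/2}\eta .$$

Consequently

$$\|\mathcal N_M\|\lesssim\Lambda^CM^{-7/4}\big(M^{2/3}+M^{1+Q/2}\eta\big).$$

Therefore $|\mathsf q_M(\mathcal N_M)|\lesssim\Lambda^C(c_M^2+M^C\eta)$, and the sum over $M\le N$ is acceptable.

*The nonlinear motion of $w$.* By Lemma 4.3, the last two terms of (4.6) are

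$$\lesssim M^{-2}\cdot M\|S_MG\|_2\cdot M^{1/2}c_M=M^{-1/2}c_M\|S_MG\|_2. \tag{4.7}$$

Write $f(u)-f(v)=F(u,v)w$ with a polynomial $F$, and decompose $F(u,v)$ by Lemma 2.4. The Fourier supports give

$$S_M(F^{[K]}w)=S_M\big(F^{[K]}S_{2\max(K,M)}w\big).$$

We sum separately over $K\le M$, over $M<K\le N$ and over $K>N$. This yields

$$\|S_MG\|_2\lesssim\Lambda^C\Big(M^{1/2}c_{2M}+\sum_{K\le N}\ell_K^{1/2}c_{2K}+N^{-1/3}\Big)+\eta .$$

By Cauchy–Schwarz, the sum over $K$ is $O(\ell_N\|w\|_*)$. By (4.2), we also have

$$\sum_Mc_Mc_{2M}\lesssim\|w\|_*^2,\qquad\sum_MM^{-1/2}c_M\lesssim\min(\|w\|_*,\Lambda).$$

Hence the sum of (4.7) over $M\le N$ is acceptable. □

## 4.4 Proof of Theorem 4.2

By Proposition 4.8 and (4.5), there are an exponent $C_0\geq1$ and a function $\gamma\ge0$, both independent of $N$, such that $\|\gamma\|_{L^2(I)}\lesssim1$ and

$$|\mathcal E_N'|\le\gamma\,\big(\ell_N\mathcal E_N+N^{-1/4}+N^{C_0}\eta\big).$$

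Divide $I$ into $O(1)$ intervals, with $0$ among the endpoints, on each of which $\int\gamma\le1/8$. Let $I'$ be one of them and let $t_0$ be an endpoint of $I'$. Put $\delta=\|w(t_0)\|_*^2+\varepsilon$. Grönwall's inequality and (4.5) give, for every $N$,

$$\sup_{I'}\|w\|_*^2\lesssim N^{1/8}\big(N^{C_0}\delta+N^{-1/4}\big).$$

If $0<\delta\le1$, choose $N\asymp\delta^{-1/(C_0+1)}$. If $\delta=0$, let $N\to\infty$. If $\delta>1$, take $N=1$. In every case

$$\sup_{I'}\|w\|_*^2\lesssim\delta+\delta^{1/(8C_0+8)}.$$

Iterating from $t=0$ in both directions gives $\sup_I\|w\|_*\lesssim\varepsilon^{\theta'}$ for some $\theta'=\theta'(R,I)>0$.

Finally, Lemma 4.3 gives for every $M$

$$\|w\|_\infty\le\|w_{\le M}\|_\infty+\|w_{>M}\|_\infty\lesssim M^{(Q+1)/2}\|w\|_*+M^{-1/4}.$$

Optimizing in $M$ proves the uniform bound. □

# 5 Global Flow and Invariance of the Gibbs Measure

The Galerkin approximation of (1.1) is the finite-dimensional system

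$$\partial_tu^N=\partial_x\big(Lu^N+\Pi_Nf(u^N)\big),\qquad u^N(0)=\Pi_Nu_0. \tag{5.1}$$

It conserves $\|u^N\|_2$, so its solutions are global.

A *global admissible solution* is a solution of (1.1) on $\mathbb R$ that is admissible, with zero error, on every compact interval. Let $\mathcal G$ be the set of initial values of such solutions. By Proposition 2.2, the following theorem contains both theorems of Section 1.1.

**Theorem 5.1.** *Suppose that Assumption 2.1 and (1.3) hold.*

a) *Each $u_0\in\mathcal G$ is the initial value of exactly one global admissible solution $t\mapsto\Phi_tu_0$. The maps $\Phi_t$ form a group of bijections of $\mathcal G$.*

b) *We have $\rho(\mathcal G)=1$, and every $\Phi_t$ is $\rho$-measurable and preserves $\rho$.*

c) *For every $T$, $\sup_{|t|\le T}\|u^N(t)-\Phi_tu_0\|_\infty\to0$ in $\rho$-probability as $N\to\infty$.*

d) *Let $v$ be a random element of $C(\mathbb R\times\mathbb T^d)$ that solves (1.1) almost surely. Suppose that the laws of the $v(t)$ have densities bounded in $L^p(\mu)$ for some $p>1$, locally uniformly in $t$. Then almost surely $v(0)\in\mathcal G$ and $v(t)=\Phi_tv(0)$ for all $t$.*

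**Proof.** Uniqueness in a) is Theorem 4.2 with $\varepsilon=0$. Time translates of global admissible solutions are again global admissible solutions. This gives $\Phi_t\mathcal G\subset\mathcal G$ and the group law.

For d), Hölder's inequality and Corollary 3.2 give $\mathbb E\int_I\Lambda(v(t))^{p_0}\,\mathrm dt<\infty$ for every compact $I$. So $v$ is almost surely a global admissible solution, and a) applies.

We turn to b) and c). Complete the Galerkin solution by its linearly evolving high modes:

$$\bar u^N(t)=u^N(t)+U(t)(u_0)_{>N}.$$

For $\mu$-almost every $u_0$, we have $\Lambda_1(U(j)u_0)<\infty$ for all integers $j$. For such $u_0$, the function $\bar u^N$ is continuous and $\bar u^N-u^N\to0$ locally uniformly.

*Invariance of $\rho_N$.* The vector field in (5.1) is $\partial_x\nabla\mathcal H$, where $\mathcal H$ is restricted to the range of $\Pi_N$. Since $\partial_x$ is a constant skew-symmetric operator, the flow preserves both $\mathcal H$ and Lebesgue measure. The linear flow preserves the law of the high modes, and $\|\bar u^N\|_2$ is conserved. Hence $u_0\mapsto\bar u^N(t)$ preserves $\rho_N$.

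Fix $I=[-T,T]$, and let $A_{N,R}$ be the event $\{\|\Lambda(\bar u^N)\|_{L^{p_0}(I)}\le R\}$. By Fubini's theorem, Markov's inequality and Corollary 3.2,

$$\rho(A_{N,R}^c)\le CTR^{-p_0}+\|\rho-\rho_N\|_{\mathrm{TV}}. \tag{5.2}$$

The last term tends to zero by Lemma 2.6.

*Convergence.* The function $\bar u^N$ solves (4.1) with initial value $u_0$ and error

$$E^N=\Pi_N\big(f(\Pi_N\bar u^N)-f(\bar u^N)\big)-\big(f(\bar u^N)\big)_{>N}.$$

Lemma 2.4 gives $\|E^N(t)\|_2\lesssim\Lambda(\bar u^N(t))^CN^{-1/2}$. Let $N'\ge N$, with $N$ large in terms of $R$ and $T$. On $A_{N,R}\cap A_{N',R}$, Theorem 4.2 yields

$$\|\bar u^N-\bar u^{N'}\|_{C(I\times\mathbb T^d)}\lesssim_{R,T}N^{-\theta/2}.$$

Together with (5.2), this shows that $(\bar u^N)$ is Cauchy in $\rho$-probability in $C(I\times\mathbb T^d)$, for every $T$. Its limit $u$ is a measurable function of $u_0$. Along a subsequence the convergence is almost sure and locally uniform. Passing to the limit in (5.1) shows that $u$ solves (1.1) with $u(0)=u_0$.

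*Invariance of $\rho$.* Let $\psi$ be bounded and continuous on $C(\mathbb T^d)$. Since $\rho_N\to\rho$ in total variation,

$$\int\psi(u(t))\,\mathrm d\rho=\lim_N\int\psi(\bar u^N(t))\,\mathrm d\rho_N=\lim_N\int\psi\,\mathrm d\rho_N=\int\psi\,\mathrm d\rho .$$

So $u(t)$ has law $\rho$ for every $t$. By Lemma 2.6, part d) applies to $u$ with $p=2$. Therefore $u_0\in\mathcal G$ and $u(t)=\Phi_tu_0$ for $\rho$-almost every $u_0$. This proves b) and c). □

# Appendix A Analytic and Probabilistic Tools

We use Gaussian hypercontractivity [Jan97, Theorem 5.10]. If $\xi$ is an $L^2$ limit of polynomials of degree at most $q$ in jointly Gaussian variables, then

$$\|\xi\|_{L^p}\le(p-1)^{q/2}\|\xi\|_{L^2},\qquad p\ge2. \tag{A.1}$$

We also use the following form of the noncommutative Khintchine inequality.

**Lemma A.1. ([Tro12, Theorem 4.1])** *Let $Z_j$ be finitely many self-adjoint $D\times D$ matrices with $\|\sum_jZ_j^2\|\le\sigma^2$. Let $\gamma_j$ be independent standard real Gaussians. Then for every $R>0$,*

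$$\mathbb P\Big(\Big\|\sum_j\gamma_jZ_j\Big\|>R\sigma\Big)\le2De^{-R^2/2}.$$

The next three lemmas are classical, and we include their short proofs.

**Lemma A.2. (Large sieve)** *Let $(\tau_m)$ be a finite family of real numbers, with at most $D$ members in any closed interval of length $2/T$. Then*

$$\sum_m\Big|\frac1T\int_0^T\phi(s)e^{-is\tau_m}\,\mathrm ds\Big|^2\lesssim\frac DT\int_0^T|\phi(s)|^2\,\mathrm ds .$$

**Proof.** Choose an integrable $\psi\ge\mathbf 1_{[0,1]}$ whose Fourier transform is supported in $[-1,1]$. For any coefficients $a_m$,

$$\frac1T\int_0^T\Big|\sum_ma_me^{is\tau_m}\Big|^2\mathrm ds\le\sum_{m,\tilde m}|a_m||a_{\tilde m}|\,\big|\hat\psi\big(T(\tau_m-\tau_{\tilde m})\big)\big|\lesssim D\sum_m|a_m|^2 .$$

The claim is the dual inequality. □

**Lemma A.3.** *Let $g=\sum_Kg^{[K]}$, where $g^{[K]}$ has spectrum in $\{|k|\le qK\}$ and $\|g^{[K]}\|_\infty\le K^{-1/3}$. Then $\|J_MgJ_M^{-1}\|\lesssim1$, uniformly in $M$.*

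**Proof.** We have $\|J_Ma\|_2\asymp\|a\|_2+M^{1/4}\|\langle D_x\rangle^{-1/4}a\|_2$, and $g$ is bounded. By duality, it suffices to bound multiplication by $g$ in the norm $\|\langle D_x\rangle^{1/4}a\|_2$.

Fix $K$. The part of $a$ with $|k|\le4qK$, multiplied by $g^{[K]}$, contributes $O(K^{1/4}\|g^{[K]}\|_\infty\|a\|_2)$. Split the rest of $a$ dyadically in $|k|$. Multiplication by $g^{[K]}$ preserves the size of $|k|$ on each piece, so the products are almost orthogonal. Thus multiplication by $g^{[K]}$ has norm $O(K^{1/4-1/3})$, which is summable in $K$. □

**Lemma A.4. (M. Riesz)** *The operator $H$ is bounded on $L^4(\mathbb T^d)$.*

**Proof.** The projection onto $\{k=0\}$ is a limit of averages of translations, so it is a contraction on $L^4$. We may therefore take a real trigonometric polynomial $w$ without such modes. Then $w+iHw$ has spectrum in $\{k>0\}$, so $\int(w+iHw)^4=0$. Taking real parts gives $\int(Hw)^4\le6\int w^2(Hw)^2$. The Cauchy–Schwarz inequality concludes the proof. □

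# Appendix B Counting Near-Resonances

**Lemma B.1.** *Let $\alpha\ge3$, and let $\mathsf h(\xi)$ be the Hessian of $\xi_1|\xi|^\alpha$ on $\mathbb R^d$. Then*

$$|\mathsf h(\xi)-\mathsf h(\tilde\xi)|\gtrsim|\xi-\tilde\xi|\,(|\xi|+|\tilde\xi|)^{\alpha-2},\qquad|\nabla\mathsf h(\xi)-\nabla\mathsf h(\tilde\xi)|\lesssim|\xi-\tilde\xi|\,(|\xi|+|\tilde\xi|)^{\alpha-3}.$$

**Proof.** The map $\nabla\mathsf h$ is smooth away from the origin and homogeneous of degree $\alpha-2\ge1$. This gives the second bound.

For the first bound, put $\zeta=|\xi|^{\alpha-2}\xi$ and $\nu=\xi_1/|\xi|$. A direct computation gives, for $j\ge2$,

$$\operatorname{tr}\mathsf h=\alpha(\alpha+d)\zeta_1,\qquad\mathsf h_{11}=\alpha\zeta_1\big(3+(\alpha-2)\nu^2\big),\qquad\mathsf h_{1j}=\alpha\zeta_j\big(1+(\alpha-2)\nu^2\big).$$

The trace determines $\zeta_1$. If $\zeta_1\ne0$, then $\mathsf h_{11}$ determines $\nu^2$, and otherwise $\nu=0$. The entries $\mathsf h_{1j}$ then determine the remaining $\zeta_j$. In particular $\mathsf h$ vanishes only at the origin, and it is injective on $\mathbb R^d$.

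Suppose that a directional derivative of $\mathsf h$, denoted by a dot, vanishes at some $\xi\ne0$. The same formulas give $\dot\zeta_1=0$ and $\zeta_1\nu\dot\nu=0$. Since $\zeta_1=|\zeta|\nu$, we get $\nu\dot\nu=0$, and then $\dot\zeta_j=0$ for all $j$. The map $\xi\mapsto\zeta$ is a diffeomorphism of $\mathbb R^d\setminus\{0\}$, so $\mathsf h$ is an immersion there.

By homogeneity we may assume $|\xi|+|\tilde\xi|=1$. Suppose the first bound failed along a convergent sequence of pairs. By injectivity, both points would tend to the same nonzero limit. This contradicts the immersion property. □

**Proof of Proposition 2.2.** Part i. of Assumption 2.1 and the inequality $\alpha\ge Q+1$ are immediate in both cases. It suffices to prove (2.1) for large $M$.

*Case (A).* Let $n\in\mathcal Z\setminus\{0\}$ and $\kappa=|n|(M+|n|)^{\alpha-2}$. The lower-order part of $\omega$ is a cubic polynomial. It contributes $O(|n|)$ to $\nabla^2\Omega_n$ and nothing to $\nabla^3\Omega_n$. For $|\xi|\asymp M$ and $M$ large, Lemma B.1 therefore gives

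$$|\nabla^2\Omega_n(\xi)|\gtrsim\kappa,\qquad|\nabla^3\Omega_n(\xi)|\lesssim\kappa/M .$$

Fix a basis $(\mathsf b_i)$ of $\mathcal Z$, and let $\mathsf E$ be the finite set of vectors $\mathsf b_i$ and $\mathsf b_i+\mathsf b_j$ with $i<j$. A quadratic form is determined by its values on $\mathsf E$.

Cover $\Sigma_M$ by $O(1)$ balls of radius $\epsilon M$ centred in $\Sigma_M$, where $\epsilon$ is a small constant. On each ball there is one $\mathsf e\in\mathsf E$ with $|\partial_{\mathsf e}^2\Omega_n|\gtrsim\kappa$ throughout. The lattice points of the ball lie on $O(M^{d-1})$ segments parallel to $\mathsf e$.

On each segment, $\Omega_n$ is uniformly convex or uniformly concave. So the set where $|\Omega_n-\tau|\le M^2$ consists of at most two intervals, each of length $O(M\kappa^{-1/2})$. Since $\alpha\ge3$ and $n$ is a nonzero lattice point, $\kappa\ge|n|M\gtrsim\langle k\rangle M$. The left side of (2.1) is thus

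$$\lesssim M^{d-1}\big(1+M/\langle k\rangle\big)^{1/2}.$$

This suffices because $d-1\le\alpha-2$.

*Case (B).* Write $m=(p,m')$, so that $|p|\le M$ and $|m'|\le M^{\alpha/2}$. On a rectangular torus, nonzero coordinates of lattice points are bounded away from zero.

If $k\ne0$, then $\partial_{m'}^2\Omega_n=2k$. Each $p$ then allows $O(M^{7/8})$ values of $m'$, which gives $O(M^{15/8})$ points.

If $k=0$, then $n'\ne0$ and $\Omega_n(m)=p\,n'(2m'+n')$. The line $p=0$ contains $O(M^{\alpha/2})$ points. Each $p\ne0$ allows $O(1+M^{7/4}/|p|)$ values of $m'$, which gives $O(M^{7/4}\ell_M)$ further points.

Since $\alpha\ge4$, all of these counts are $O(M^{\alpha-2})$. □
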